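\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Large character sums without the saddle point method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Hough's four theorems on the largest non-principal character sum of length $N$ modulo $q$, including the dual bounds for length $q/N$. For length $N$, one family of unweighted resonators serves every modulus and every range. The saddle point analysis is replaced by counting products of $k$ primes and, in one range, by an induction.
\end{abstract}
\maketitle

\section{Introduction}

Granville and Soundararajan \cite{GS} gave lower bounds, in all ranges of $N$, for
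\[\Delta(N,q)=\max_{\chi\ne\chi_0 \bmod q}\Big|\sum_{m\le N}\chi(m)\Big|.\]
Hough \cite{H} improved most of them by Soundararajan's resonance method \cite{S}. His main result is a group of four theorems, divided according to the size of $N$. They contain \emph{direct} bounds for $\Delta(N,q)$ and, when $q$ is prime, \emph{dual} bounds for $\Delta(q/N,q)$. We reprove all four, with constants at least as good as his. Throughout, $q$ is large,
\[L=\log q,\qquad \ell=\log\log q,\qquad u=\frac{\log N}{\ell},\]
and $\Psi(x,y)$ counts the $y$-smooth integers up to $x$.

\subsection{Discussion of earlier work}

The proofs in \cite{H} use five weighted resonators. For four of them the resulting sum is evaluated asymptotically, by a Perron integral through a saddle point, after which the implicit parameters must be estimated.

Parts of the result have since been reproved or strengthened. For long direct sums, de la Bret\`eche and Tenenbaum \cite{BT} gain an unbounded factor in the exponent by means of extremal G\'al sums built on many blocks of primes. The paper \cite{D5} treats the two longer ranges for prime moduli, with a multiplicative twist. For short direct sums, Munsch \cite{M} introduced a long resonator, and Dong, Zhao and Zhou \cite{DZZ} developed it into a brief proof of a stronger form of \eqref{t1a} below. We claim no simplification of that one inequality, and our proof of it ends as theirs does. They also improve the constants for long dual sums, using a resonator on fractions and a count of lattice directions. For $\log N=L^a$ with $0<a<1/2$ fixed, their dual bound for every prime has an unspecified constant in place of Hough's.

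Our simplification rests on three observations. First, every direct bound follows from the unweighted set of products of at most $t$ primes, taken from a single block. The analysis reduces to a ratio of binomial coefficients. The principle that only the cardinality of the set matters goes back to Aistleitner \cite{A}. Sets with a restricted number of prime factors, and the square-root device in Proposition \ref{direct}, come from \cite{BS,BT}.

Second, one needs no asymptotic formula for the resonating sum, since products of exactly $k$ primes already contribute enough.

Third, in the dual problem we estimate the tail of P\'olya's expansion in mean square. For short sums this lengthens the resonator from about $\sqrt q$ to nearly $q$, which leaves room for crude estimates. The cosine kernel and the weight in \S\ref{maincase} are Hough's, and the weight in \S\ref{transition} is Soundararajan's. Sparse supports and truncation by Markov's inequality are also used in \cite{DZ}, and a second moment over odd characters in \cite{H,DZZ}.

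\subsection{Statement of results}

The following are Theorems 1.2, 1.4, 1.5 and 1.6 of the preprint of \cite{H}. For $\frac12<\sigma<1$ put
\[G(\sigma)=\frac{\Gamma(1-\frac1{2\sigma})\Gamma(\frac2\sigma-1)}{\Gamma(\frac3{2\sigma})},
\qquad \kappa(\sigma)=\big(\tfrac12G(\sigma)^\sigma\big)^{1/(1-\sigma)}.\]
Then $G\asymp1/(2\sigma-1)$. Since $G(1)=2$ and $(G'/G)(1)=3-4\log2$, we have $\kappa(\sigma)\to8/e^3<\frac12$ as $\sigma\to1$. In particular $\kappa\gg1$.

\begin{theorem}\label{T1}
Let $q$ be prime and $2\le N\le e^{\sqrt L}$. For $b\in\{1,\frac12\}$ let $y_b=b\kappa(\sigma)L$, where $\sigma$ is the least root in $(\frac12,1)$ of
\begin{equation}\label{root}
(b\kappa(\sigma)L)^{1-\sigma}=(1-\sigma)\log N.
\end{equation}
Whenever the relevant root exists,
\begin{align}
\Delta(N,q)&\ge\Psi(N,y_1),\label{t1a}\\
\Delta(q/N,q)&\gg\frac{\sqrt q}{N}\Psi(N,y_{1/2}).\label{t1b}
\end{align}
If $\log N=L^{o(1)}$ then, with or without a root,
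\begin{equation}\label{t1c}
\Delta(N,q)\ge(1-O(L^{-1/6}))\Psi(N,L),\qquad
\Delta(q/N,q)\gg\frac{\sqrt q}{N}\Psi(N,L/4).
\end{equation}
If $\log N<\ell^2/(\log\ell)^{10}$ then
\begin{equation}\label{t1d}
\Delta(q/N,q)\gg\frac{\sqrt q}{N}\,\frac{\ell}{\log(u+2)}\,\Psi(N,L).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $q$ be any integer and $L^B<N\le e^{\sqrt L}$, with $B$ a large absolute constant. Put $u'=\log N/(\ell+1)$ and $k=\lfloor u'\rfloor$. Then
\begin{equation}\label{t2a}
\Delta(N,q)\ge N^{\frac12+\frac{k}{2u'}}\Big(\frac{e}{\sqrt2\log N}\Big)^k.
\end{equation}
If $\log N=L^{1-\sigma}\ge\ell^3$ and $\sigma_*=\max(\sigma,\frac12+\frac1\ell)$, then
\begin{equation}\label{t2b}
\Delta(N,q)\ge\frac{N}{(\log N)^u}\Big(\frac{e}{\sqrt{2\sigma_*(2\sigma_*-1)}}\Big)^u.
\end{equation}
\end{theorem}

Write $I_j(a)=\int_1^\infty e^{-at}t^{-j}\,dt$, so that $aI_1(a)+I_2(a)=e^{-a}$.

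\begin{theorem}\label{T3}
Let $\log N=\tau\sqrt{L\ell}$ with $\tau=\ell^{O(1)}$. For any integer $q$,
\[\Delta(N,q)\ge\sqrt N\exp\Big((1+o(1))e^{-A}\sqrt{L/\ell}\Big),\quad\text{where } I_1(A)=\tau.\]
For prime $q$,
\[\Delta(q/N,q)\ge\sqrt{q/N}\exp\Big((1+o(1))e^{-A}\sqrt{L/(2\ell)}\Big),\quad\text{where } I_1(A)=\sqrt2\,\tau.\]
\end{theorem}

\begin{theorem}\label{T4}
Fix $\epsilon>0$. Let $N=q^\theta$ with $\theta<1-\epsilon$ and $\log N>4\sqrt{L\ell}\log\ell$. Put $\beta=1/\sqrt{\log2}=1.20\ldots$. For any integer $q$,
\[\Delta(N,q)\ge\sqrt N\exp\Big((\beta+o(1))\sqrt{(1-\theta)L/\ell}\Big).\]
For prime $q$,
\[\Delta(q/N,q)\ge\sqrt{q/N}\exp\Big((1+o(1))\sqrt{(1-\theta)L/(2\ell)}\Big).\]
\end{theorem}

\begin{rem}
The least root of \eqref{root} is the one relevant in \cite{H}; the equation also has a root within $O(1/\ell)$ of $1$. In \eqref{t2a} we have taken Hough's parameter $\eta$ equal to $\ell$. His $\tau'$ is $I_2(A)/A$, so his coefficients $A(\tau+\tau')$ and $A(\tau+\tau'/\sqrt2)$ equal our $e^{-A}$ and $e^{-A}/\sqrt2$. He has $1$ in place of $\beta$.

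Two printed statements need correction. The bound \eqref{t1d} appears with $\Delta(N,q)$ on the left, a misprint, and with $\log u$, which vanishes at $u=1$ and is equivalent to $\log(u+2)$ for $u\ge2$. The bound \eqref{t2b} appears with $\sigma$ for $\sigma_*$, and then exceeds $N$ as $\sigma\downarrow\frac12$. Its proof in \cite{H} assumes $\log N<\sqrt L/\ell$, and we have $\sigma_*=\sigma$ for all $\log N\le\sqrt L/e$.
\end{rem}

\section{The two basic propositions and outline of proofs}

Given a set $\cP$ of $n$ primes, let $\cM_t$ be the set of products of at most $t$ of them, with repetition allowed. Thus $|\cM_t|=\binom{n+t}{t}$.

\begin{prp}[Direct version]\label{direct}
Suppose that no prime of $\cP$ divides $q$. Let $k\le t$, let $\cA\subset\cM_k$, and let $\cH$ be a set of positive integers coprime to $q$ and to the primes of $\cP$. If $ah\le N$ for all $a\in\cA$, $h\in\cH$, then
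\[\Delta(N,q)^2\ge|\cH||\cA|^2\Big(\frac{t-k}{n+t}\Big)^k-\frac{N^2|\cM_t|}{\phi(q)}.\]
\end{prp}

\begin{proof}
For a reduced residue $g$ let $\nu_t(g)=\#\{m\in\cM_t:m\equiv g \bmod q\}$. Put
\[R(\chi)=\sum_g\sqrt{\nu_t(g)}\,\chi(g),\qquad S(\chi)=\sum_{m\le N}\chi(m).\]
Then $\sum_\chi|R(\chi)|^2=\phi(q)|\cM_t|$ and $|R(\chi_0)S(\chi_0)|\le N|\cM_t|$. By orthogonality,
\[|\cM_t|\Delta(N,q)^2+\frac{N^2|\cM_t|^2}{\phi(q)}
\ge\frac1{\phi(q)}\sum_\chi|RS|^2
=\sum_{\substack{m,m'\le N\\(mm',q)=1}}\sum_g\sqrt{\nu_t(mg)\nu_t(m'g)}.\]
Keep the $|\cH||\cA|^2$ distinct pairs $(m,m')=(ah,a'h)$. Since $a\cM_{t-k}\subset\cM_t$, both $\nu_t(ahg)$ and $\nu_t(a'hg)$ are at least $\nu_{t-k}(hg)$. Each pair therefore contributes at least $|\cM_{t-k}|$. Finally,
\[\frac{|\cM_{t-k}|}{|\cM_t|}=\prod_{0\le i<k}\frac{t-i}{n+t-i}\ge\Big(\frac{t-k}{n+t}\Big)^k.\qedhere\]
\end{proof}

Now let $q$ be prime and put $\gamma(h)=(1-\cos(2\pi h/N))/h\ge0$. For odd $\chi$, P\'olya's expansion \cite[Lemma 1]{MV} gives
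\begin{equation}\label{polya}
\Big|\sum_{m\le q/N}\chi(m)\Big|=\frac{\sqrt q}{\pi}|T(\chi)|+O(L),\qquad T(\chi)=\sum_{1\le h<q}\gamma(h)\chi(h).
\end{equation}
Let $r$ be completely multiplicative, with $0<r(p)<1$ on a finite set $\cP$ of primes and $r(p)=0$ elsewhere. Define
\[E=\sum_p\frac{r(p)^2\log p}{1-r(p)^2},\qquad K=\#\{m\le x:r(m)>0\}.\]

\begin{prp}[Dual version]\label{dual}
Let $\cH$ be a non-empty set of positive integers with no prime factor in $\cP$. Suppose that $1\le Z<x$, that $2xZh<q$ for all $h\in\cH$, and that $E\le(1-\eta)\log(x/Z)$ with $\eta>0$. Then
\[\Delta(q/N,q)+\sqrt{xK}+L\gg\sqrt{\eta q}\,\Big(\sum_{h\in\cH}\Big(\sum_{a\le Z}r(a)\gamma(ah)\Big)^2\Big)^{1/2}.\]
\end{prp}

\begin{proof}
Let $\|\cdot\|$ be the root mean square over odd characters. The functions $\chi\mapsto\chi(m)$ with $1\le m<q/2$ are orthonormal. Put $R(\chi)=\sum_{m\le x}r(m)\chi(m)$ and write $T=T_1+T_2$, where $T_1$ contains the terms $h<q/(2x)$. By Cauchy--Schwarz, $|R(\chi)|^2\le K\|R\|^2$. Extending the mean to all characters gives $\|T_2\|^2\ll x/q$. Hence $\|T_2R\|\ll\sqrt{xK/q}\,\|R\|$.

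On the other hand, keeping only the identities $(ah)(a'g)=(a'h)(ag)$ in the expansion of $\|T_1R\|^2$ gives
\[\|T_1R\|^2\ge\sum_{h\in\cH}\Big(\sum_{a\le Z}r(a)\gamma(ah)\Big)^2\sum_{g\le x/Z}r(g)^2.\]
If $g\ge1$ is drawn with probability proportional to $r(g)^2$, then $\log g$ has mean $E$. By Markov's inequality the last sum is at least $\eta\sum_g r(g)^2\ge\eta\|R\|^2$. Now use \eqref{polya} and $\max_{\chi\text{ odd}}|T(\chi)|\ge\|TR\|/\|R\|$.
\end{proof}

\subsection{Outline of proofs, and two lemmas}

We insert products of $k$ primes into each proposition. The two resulting lemmas reduce most of the theorems to a choice of parameters. For very short sums we return to the propositions themselves.

\begin{lemma}\label{count}
Fix $\epsilon>0$, let $N\le q^{1-\epsilon}$, and put $X=\log(q/N)$. There are $y\sim X\ell/\log4$ and $W\sim\beta\sqrt{X/\ell}$ such that
\begin{equation}\label{master}
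\Delta(N,q)+\sqrt N\gg\sqrt N\,L^{-3}(eW/k)^k
\end{equation}
for every integer $1\le k\le\sqrt L$ with $y^k\le N$. In particular, if $\ell^3\le\log N\le\sqrt L$, then
\begin{equation}\label{short}
\Delta(N,q)\ge N\Big(\frac3{\log N}\Big)^v,\qquad v=\frac{\log N}{\log y}.
\end{equation}
\end{lemma}

\begin{proof}
Take $t=n=\lfloor\log(\phi(q)/N)/\log4\rfloor$, so that $|\cM_t|\le4^n\le\phi(q)/N$. Let $\cP$ consist of the first $n$ primes not dividing $q$, and let $y$ be the largest. Since $\omega(q)\ll L/\ell=o(n)$, the prime number theorem gives
\[y\sim n\ell,\qquad V:=\sum_{p\in\cP}p^{-1/2}\sim2\sqrt{n/\ell}.\]
The set $\cM_k$ lies in $[1,N]$, and $\sum_{a\in\cM_k}a^{-1/2}\ge V^k/k!$. So some dyadic block $\cA=\cM_k\cap(Z/2,Z]$ with $Z\le N$ has
\[|\cA|\gg\sqrt Z\,V^k/(L\,k!).\]
Let $\cH$ consist of $1$ and the primes in $(y,N/Z]$ not dividing $q$. Then $|\cH|\gg N/(ZL^2)$, trivially if $N/Z\le L^2$ and by Chebyshev's estimate otherwise. Proposition \ref{direct} and $k!\le e\sqrt k(k/e)^k$ now give \eqref{master}, with $W=V((n-\sqrt L)/(2n))^{1/2}$.

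For \eqref{short} take $k=\lfloor v\rfloor$. Then $eW/k\ge(\sqrt2e+o(1))\sqrt y/\log N$, and $\sqrt2e>3$. Fixed powers of $L$, including the loss from rounding $v$, are $e^{o(v)}$. The term $\sqrt N$ is negligible because $(\log N)^v\le y^{v/2}=\sqrt N$.
\end{proof}

\begin{lemma}\label{tilt}
Let $q$ be prime, fix $\eta>0$ and $C\ge2$, and suppose $\cP\subset[2,L^C]$. For $\frac12\le s\le1$ and an integer $k\ge1$ put
\[V=\sum_p\frac{r(p)}{p^s},\quad \mu=\frac1V\sum_p\frac{r(p)\log p}{p^s},\quad w=2C\ell\sqrt k,\quad Z=e^{k\mu+w}.\]
If $Z\le N/2$, $xN<q$ and $E\le(1-\eta)\log(x/Z)$, then
\[\Delta(q/N,q)+\sqrt{xK}+L\gg\sqrt{q/N}\,Z^{s-1/2}\,\frac{V^k}{k!}\,e^{-O(w)}.\]
\end{lemma}

\begin{proof}
Draw $k$ primes independently with probabilities $r(p)p^{-s}/V$. The logarithm of their product has mean $k\mu$ and variance at most $w^2/4$. So the product lies in $[Ze^{-2w},Z]$ with probability at least $3/4$, and
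\[\sum_{a\le Z}a\,r(a)\gg(Ze^{-2w})^{1+s}V^k/k!.\]
Let $\cH$ consist of $1$ and the primes in $(L^C,N/(2Z)]$. Then $\sum_{h\in\cH}h^2\ge(N/Z)^3L^{-O(C)}$. Apply Proposition \ref{dual}, using $\gamma(m)\ge8m/N^2$ for $m\le N/2$.
\end{proof}

Smooth numbers enter only in Theorem \ref{T1}, where we use three standard facts. The first is Rankin's bound $\Psi(N,z)\le N^s\prod_{p\le z}(1-p^{-s})^{-1}$. It gives $\Psi(q,L^{1+o(1)})=q^{o(1)}$ and, for fixed $\delta>0$ and $z\to\infty$,
\begin{equation}\label{rankin}
\Psi(N,z)\le N^s\exp\Big((1+o(1))\frac{z^{1-s}}{(1-s)\log z}\Big)\qquad(\tfrac12\le s\le1-\delta).
\end{equation}
The second is \cite[Theorems 2 and 3]{HT}. If $z\to\infty$, $t\ge z$ and $\log t=z^{o(1)}$, then uniformly for $1\le c\le z$,
\begin{equation}\label{local}
\Psi(ct,z)=c^{1+o(1)}\,\Psi(t,z)\Big(1+O\Big(\frac{\log z}{\log t}\Big)\Big).
\end{equation}
The third is \cite[Theorems 1 and 3]{Hi}. If $z\to\infty$, $t\ge z$, $\log\log t\le\sqrt{\log z}$ and $tz^{-5/12}\le h\le t$, then
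\begin{equation}\label{dickman}
\frac{\Psi(t,z)}t\sim\frac{\Psi(t+h,z)-\Psi(t,z)}h\sim\rho\Big(\frac{\log t}{\log z}\Big).
\end{equation}
Here Dickman's function $\rho$ equals $1$ on $[0,1]$, and $0\le-\rho'(v)/\rho(v)\ll\log(v+2)$ for $v>1$.

\section{Short sums to prime moduli, Proof of Theorem \ref{T1}}

By passing to subsequences, we may assume that either $\log N=L^{o(1)}$ or $\log N\ge L^\delta$ with $\delta>0$ fixed.

\subsection{Case $\log N=L^{o(1)}$}

Here a root of \eqref{root} tends to $1$, so $y_1\le L/2$ and $y_{1/2}\le L/4$.

\subsubsection*{The direct bound}
Apply Proposition \ref{direct} with $\cP$ the primes up to $L$, with $\cA$ the $L$-smooth integers up to $N$, and with
\[\cH=\{1\},\qquad k=\lfloor2\sqrt L\rfloor,\qquad t=\lfloor nL^{2/3}\rfloor.\]
We have $|\cM_t|\le(e(n+t)/n)^n=q^{2/3+o(1)}$ and $((t-k)/(n+t))^k=1-O(L^{-1/6})$. This proves the first half of \eqref{t1c}. If a root exists, then $\log N\ge e\log y_1\ge2\ell$, and \eqref{local} gives
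\[\Psi(N,L)-\Psi(N,L/2)\ge(\pi(L)-\pi(L/2))\Psi(N/L,L/2)\ge L^{-o(1)}\Psi(N,L/2).\]
So $\Delta(N,q)\ge\Psi(N,L/2)$, which proves \eqref{t1a}.

\subsubsection*{The dual bound}
Put $z=L/4$ and $r(p)=\max(0,1-\sqrt{p/(8z)})$. Let $F(t)$ be the sum of $r(m)$ over odd $m\le t$. Let $\Phi(t)=\Psi(t,z)-\Psi(t/2,z)$, the number of odd $z$-smooth $m\le t$. We claim that
\begin{equation}\label{compare}
F(t)\ge c\,\Phi(t)\qquad(1\le t\le N)
\end{equation}
for an absolute $c>0$.

Let $C$ be a large constant. For $t\le z^C$, every $\sqrt z$-smooth $m\le t$ has $r(m)\sim1$. Thus $F(t)\gg_C t$ by \eqref{dickman}, and this fixes $c$. For larger integers $t$ we use induction, through the identity on which \cite{Hi} is based:
\[F(t)\log t=\sum_{d\text{ odd}}\Lambda(d)r(d)F(t/d)+\int_1^tF(v)\frac{dv}v.\]
This follows from $\log m=\sum_{d\mid m}\Lambda(d)$. It holds equally for $\Phi$, with $r$ replaced by the indicator $1_z$ of the $z$-smooth numbers. The inductive step therefore needs only
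\begin{equation}\label{step}
\sum_{d\text{ odd}}\Lambda(d)\big(r(d)-1_z(d)\big)\frac{\Phi(t/d)}{\Phi(t/z)}\ge0.
\end{equation}
By \eqref{local}, the quotient is $(1+O(1/C))(z/d)^{1+o(1)}$ for $d\le z^3$. So the primes contribute
\[z\Big(\int_1^8\frac{dv}v-\int_0^8\sqrt{\frac v8}\,\frac{dv}v+O(1/C)\Big)=z\big(\log8-2+O(1/C)\big),\]
which is $\gg z$ for large $C$, since $\log 8>2$. As $1-r(p^j)\le j\sqrt{p/z}$, the higher powers up to $z^3$ remove at most
\[z^{1/2+o(1)}\sum_p\sum_{j\ge2}jp^{1/2-j}\log p=o(z).\]
The powers beyond $z^3$ remove at most $\pi(z)(\log t)z^{-2+o(1)}=o(1)$. This proves \eqref{step}, and hence \eqref{compare}.

Each odd $m\le N/2$ has a multiple $2^jm\in(N/4,N/2]$. For this multiple $r(2^j)\sim1$ and $\gamma(2^jm)\ge2/N$. Hence
\[\sum_{a\le N}r(a)\gamma(a)\gg\frac{F(N/2)}N\gg\frac{\Psi(N,z)}N.\]
The last step uses $F(N/2)\gg N$ if $N/2\le z^C$, and \eqref{compare} and \eqref{local} otherwise. By the prime number theorem,
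\[E\sim8z\int_0^1\frac{2(1-v)^2}{2-v}\,dv=(4\log2-2)L<0.8L.\]
Proposition \ref{dual} now applies with $\cH=\{1\}$, $Z=N$, $x=q^{0.9}$ and $K=q^{o(1)}$. It gives the second half of \eqref{t1c}, and so \eqref{t1b}.

\subsubsection*{The bound \eqref{t1d}}
Here we follow \cite{GS,H}. Take $r(p)=1-\ell^{-2}$ for $p\le z=L/\ell^3$. Then $E=o(L)$, and $r(a)\gg1$ for all $z$-smooth $a\le NL$.

Let $0\le j\le J=L^{1/(4\log(u+2))}$. On the interval $[(j+\frac14)N,(j+\frac34)N]$ we have $\gamma(a)\ge1/((j+1)N)$. By the hypothesis on $N$, we also have $\log a/\log z\le u+O(1/\log(u+2))$ there. So the interval contains $\gg N\rho(u)\gg\Psi(N,L)$ integers that are $z$-smooth, by \eqref{dickman} above $z$ and trivially below $z$. Summing over $j$ gives
\[\sum_{a\le NL}r(a)\gamma(a)\gg\frac{\Psi(N,L)}N\log J.\]
Apply Proposition \ref{dual} with $\cH=\{1\}$, $Z=NL$ and $K\le x=q^{1/3}$.

\subsection{Case $\log N\ge L^\delta$}\label{maincase}

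Comparing the two sides of \eqref{root} near $\frac12$ and at $1-\delta/2$ shows that the least root satisfies $\sigma\le1-\delta/2$. Put $\varepsilon=2\sigma-1$. Since $\log N\le\sqrt L$, equation \eqref{root} gives $1/\varepsilon\ll G\ll e^{\varepsilon\ell}$. Therefore
\[\varepsilon\ell\to\infty,\qquad \kappa(\sigma)\ll_\delta1/\varepsilon=o(\ell).\]

\subsubsection*{The direct bound}
With $y$ and $v$ as in Lemma \ref{count}, define $s\in[\frac12,1-\frac\delta2]$ by $y^{1-s}=\log N$. Then \eqref{short} reads $\Delta(N,q)\ge N^s3^v$. Since $y_1=o(y)$, the bound \eqref{rankin} gives $\Psi(N,y_1)\le N^se^{o(v)}$. This proves \eqref{t1a}.

\subsubsection*{The dual bound}
Write $G=G(\sigma)$, and define the decreasing function $f:(0,\infty)\to(0,1)$ by $f(t)/(1-f(t)^2)^2=(Gt)^{-\sigma}$. With $v=f^2$ this says $Gt=(1-v)^{2/\sigma}v^{-1/(2\sigma)}$. Integration by parts reduces each of the following to the beta integral $\int_0^1(1-v)^{2/\sigma-2}v^{-1/(2\sigma)}dv=G$:
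\begin{equation}\label{beta}
\int_0^\infty\frac{f^2}{1-f^2}\,dt=1,\qquad \int_0^\infty f(t)t^{-\sigma}dt=\frac{G^\sigma}{2(1-\sigma)}.
\end{equation}
Put $M=0.7L$ and $\xi=(\varepsilon\ell)^{-1/2}=o(1)$. Take $r(p)=f(p/M)$ for $L^{1-\xi}<p\le L^{1+\xi}$, and take $x=q^{0.99}$. Then $K=q^{o(1)}$. Chebyshev's bound $\sum_{p\le t}\log p\le t\log4$ and \eqref{beta} give $E\le M\log4<0.98L$.

Restricting the second integral in \eqref{beta} to $L^{1-\xi}<Mt\le L^{1+\xi}$ changes it by a factor $1+o(1)$. Indeed the lower tail is $o(1)$, and $f(t)\le(Gt)^{-\sigma}$ bounds the upper tail by $G^{-\sigma}\varepsilon^{-1}e^{-\sqrt{\varepsilon\ell}}=o(G^\sigma)$. So in Lemma \ref{tilt}, with $s=\sigma$, we have $\mu\sim\ell$ and, by the prime number theorem and \eqref{root},
\[V\mu\sim\frac{(\kappa M)^{1-\sigma}}{1-\sigma}=1.4^{1-\sigma}\log N.\]
Choose $k=\lfloor(\log N-(\log N)^{2/3})/\mu\rfloor\sim u$. Then $w=o(u)$ and $Ne^{-o(u)}\le Z\le N/2$. The lemma gives
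\[\Delta(q/N,q)\ge\frac{\sqrt q}N\,N^\sigma\exp\big((1+(1-\sigma)\log1.4+o(1))u\big).\]
By \eqref{rankin} and \eqref{root}, $\Psi(N,y_{1/2})\le N^\sigma e^{(1+o(1))u}$. This proves \eqref{t1b}.\qed

\section{Short sums to general moduli, Proof of Theorem \ref{T2}}

\subsection{The bound \eqref{t2a}}

Put $Y=N^{1/k}$, so that $eL\le Y\le(eL)^{1+1/k}$. The required lower bound is
\[\Big(\frac1{\sqrt2}\cdot\frac{e\sqrt{eLY}}{\log N}\Big)^k.\]
Let $\cP$ consist of the first $n=\lfloor Y/\log Y\rfloor$ primes not dividing $q$. The $j$th of them is at most $(1+o(1))(j+\omega(q))\log Y$, and
\[\omega(q)\le(1+o(1))L/\ell\le(1/e+o(1))n.\]
Their mean is therefore at most $(\frac12+\frac1e+o(1))Y<\frac78Y$. By Markov's inequality, at least one eighth of the $k$-tuples from $\cP$ have arithmetic mean at most $Y$, and hence product at most $N$. Thus $\cA=\cM_k\cap[1,N]$ satisfies
\[|\cA|\ge\frac{n^k}{8\,k!}\ge\frac1{8e\sqrt k}\Big(\frac{(e+o(1))Y}{\log N}\Big)^k.\]
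Take $t=\lfloor4L/\log Y\rfloor$. Then
\[\log|\cM_t|\le t\log\frac{e(n+t)}t\le\Big(\frac4{k+1}+o(1)\Big)L,
\qquad \frac{t-k}{n+t}\sim\frac{4L}{Y+4L}\ge\frac4{e+4}\cdot\frac{eL}Y.\]
Since $\sqrt{4/(e+4)}>0.77$, Proposition \ref{direct} with $\cH=\{1\}$ gives, for $k\ge4$,
\[\Delta(N,q)\gg\frac1{\sqrt k}\Big(0.77\cdot\frac{e\sqrt{eLY}}{\log N}\Big)^k.\]
As $0.77>1/\sqrt2$, this suffices once $B$, and with it $k$, is large.

\subsection{The bound \eqref{t2b}}

In \eqref{short} we have $v/u=\ell/\log y$ and $y/L\sim\ell/\log4$. That bound can therefore be written as
\[\Delta(N,q)\ge\frac N{(\log N)^u}\Big((3+o(1))\Big(\frac{\ell}{\log4}\Big)^{1-\sigma}\Big)^u.\]
The function $s\mapsto(\ell/\log4)^{1-s}\sqrt{2s(2s-1)}$ is log-concave. It equals $\beta+o(1)$ at $s=\frac12+\frac1\ell$ and $\sqrt2$ at $s=1$, so it exceeds $1$ at $s=\sigma_*$. Since $\sigma\le\sigma_*$ and $3>e$, the bound follows.\qed

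\section{The transition range, Proof of Theorem \ref{T3}}\label{transition}

\subsection{The direct bound}

Put $b=\min(\tau,1)$ and take $k=\lfloor b\sqrt{L\ell}/\log y\rfloor$ in \eqref{master}. As $\beta>1$,
\[\Delta(N,q)\ge\sqrt N\exp\Big((1+o(1))\,b\log(e/b)\sqrt{L/\ell}\Big).\]
It remains to check that $e^{-A}\le b\log(e/b)$, which is clear if $\tau\ge1$. The convex function $a\mapsto a\tau+I_2(a)$ has derivative $\tau-I_1(a)$, so its minimum is its value $e^{-A}$ at $a=A$. If $\tau<1$, take $a=\log(1/\tau)$ to obtain $e^{-A}\le a\tau+e^{-a}=\tau\log(e/\tau)$.

\subsection{The dual bound}

We assume only that $\tau\ge\ell^{-O(1)}$ and $N\le q^{1-\epsilon}$. With $I_1(A)=\sqrt2\,\tau$, so that $A\ll\log\ell$, we prove
\begin{equation}\label{duallong}
\Delta(q/N,q)\ge\sqrt{q/N}\exp\Big((1+o(1))e^{-A}\sqrt{\frac{\log(q/N)}{2\ell}}\Big).
\end{equation}
Fix a small $\eta>0$. Put $C=1/\eta$, $x=\sqrt{q/N}$ and $\lambda=(1-\eta)\sqrt{\ell\log x}$, and take
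\[r(p)=\frac\lambda{\sqrt p\,\log p}\qquad(L<p\le L^C).\]
Then $r(p)=o(1)$, and $E\le(1+o(1))\lambda^2/\ell=((1-\eta)^2+o(1))\log x$. Use Lemma \ref{tilt} with $s=\frac12+A/\ell$ and $k=\lfloor V\rfloor$. By Mertens' estimate,
\[V\sim\frac\lambda\ell\int_1^Ce^{-At}\frac{dt}{t^2},\qquad V\mu\sim\lambda\int_1^Ce^{-At}\frac{dt}t.\]
Here $V=L^{1/2+o(1)}$ and $w=L^{1/4+o(1)}$, so $Z=x^{o(1)}$. Also $Z\le N/2$, because $\lambda I_1(A)\le(1-\eta)\log N$. The hypotheses of the lemma therefore hold, and $\sqrt{xK}\le\sqrt{q/N}$. Finally,
\[\log\Big(Z^{s-1/2}\frac{V^k}{k!}\Big)\sim\frac A\ell V\mu+V
\sim\frac\lambda\ell\int_1^C\Big(\frac At+\frac1{t^2}\Big)e^{-At}dt
=\frac\lambda\ell\big(e^{-A}-\eta e^{-AC}\big).\]
The last expression is at least $(1-\eta)e^{-A}\lambda/\ell$. Letting $\eta\to0$ proves \eqref{duallong}.\qed

\section{Long sums, Proof of Theorem \ref{T4}}

In Lemma \ref{count} we have $W\log y\ll\sqrt{L\ell}=o(\log N)$, so $k=\lfloor W\rfloor$ is admissible. It gives $\Delta(N,q)\ge\sqrt N\,e^{(1+o(1))W}$, which is the direct bound. The dual bound is \eqref{duallong}, since now $\tau\to\infty$ and $A\to0$.\qed

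\begin{thebibliography}{99}

\bibitem{A} C. Aistleitner, \emph{Lower bounds for the maximum of the Riemann zeta function along vertical lines}, Math. Ann. 365 (2016), 473--496.

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. 166 (2017), 1685--1701.

\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. Lond. Math. Soc. 119 (2019), 104--134.

\bibitem{D5} Z. Dong, Y. Song, W. Wang, H. Zhang and S. Zhao, \emph{Large character sums with multiplicative coefficients}, arXiv:2509.09649.

\bibitem{DZ} Z. Dong and S. Zhao, \emph{Large values of Dirichlet $L$-functions and their derivatives}, arXiv:2612.07569.

\bibitem{DZZ} Z. Dong, S. Zhao and G.-L. Zhou, \emph{Large values of short and long character sums at prescribed endpoints}, arXiv:2612.07525.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{Large character sums}, J. Amer. Math. Soc. 14 (2001), 365--397.

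\bibitem{Hi} A. Hildebrand, \emph{On the number of positive integers $\le x$ and free of prime factors $>y$}, J. Number Theory 22 (1986), 289--307.

\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{On integers free of large prime factors}, Trans. Amer. Math. Soc. 296 (1986), 265--290.

\bibitem{H} B. Hough, \emph{The resonance method for large character sums}, Mathematika 59 (2013), 87--118; preprint arXiv:1109.1786.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Exponential sums with multiplicative coefficients}, Invent. Math. 43 (1977), 69--82.

\bibitem{M} M. Munsch, \emph{The maximum size of short character sums}, arXiv:1805.07163.

\bibitem{S} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008), 467--486.

\end{thebibliography}
\end{document}
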